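\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\no}{\mathbb{N}_0}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\SR}{\mathcal{S}(\rn)}
\newcommand{\DG}{\mathcal{D}(\rn\setminus\Gamma)}
\newcommand{\Btau}{B^{\bm{\tau}}_{p,q}(\rn)}
\newcommand{\Bsg}{\mathbb{B}^{\bm{\sigma}}_{p,q}(\Gamma)}
\newcommand{\tr}{\operatorname{tr}_\Gamma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the trace--density dichotomy for Besov spaces on fractal $h$-sets}
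\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a porous $h$-set, and let $1\le p<\infty$, $0<q<\infty$, or $0<q\le p<1$. Caetano and Haroske proved that a Besov space $\Btau$ of generalised smoothness either has a trace on $\Gamma$ or contains $\DG$ as a dense subspace. We derive this theorem, with the criterion that separates the two cases, directly from the Fourier-analytical definition of the spaces. The atomic decomposition, the coverings and the moment corrections of the original argument are replaced by one application of the contraction principle. It yields a function with prescribed values near $\Gamma$ and no low frequencies.
\end{abstract}

\section{Introduction}

This paper concerns the restriction of distributions to a compact fractal set $\Gamma\subset\rn$. A boundary condition on $\Gamma$ is meaningful in a given function space if the restriction of smooth functions extends to a bounded operator, the trace. It is void if the test functions supported off $\Gamma$, which form the class $\DG$, are dense in the space. When there is no third possibility one speaks, after Triebel \cite{Tr3}, of a \emph{dichotomy}.

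The model case is that of the classical spaces $B^s_{p,q}(\rn)$, $0<p,q<\infty$, and a $d$-set with $0<d<n$. Here a trace in $L_p(\Gamma)$ exists if
\[
s>\frac{n-d}{p},\qquad\text{or}\qquad s=\frac{n-d}{p}\quad\text{and}\quad q\le\min\{p,1\},
\]
and $\DG$ is dense otherwise, see \cite{Tr2,Tr3}. An $h$-set carries a measure that gives mass comparable to $h(r)$, rather than $r^d$, to the balls of radius $r$ centred on it. The matching spaces are the $\Btau$, in which a sequence $\bm{\tau}=(\tau_j)_j$ takes the place of $(2^{js})_j$. It is convenient to write
\begin{equation}\label{tau}
\tau_j=\sigma_j\,\bigl(2^{jn}h(2^{-j})\bigr)^{1/p},\qquad j=0,1,2,\dots
\end{equation}
Sufficient conditions for a trace in this setting are due to Bricchi \cite{Br1,Br2} and Caetano \cite{Ca}. Caetano and Haroske \cite[Thm.~3.18, Rem.~3.20]{CaH1} then showed that for porous $\Gamma$, admissible $\bm{\sigma}$, and $1\le p<\infty$, $0<q<\infty$, or $0<q\le p<1$,
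\begin{align*}
\textbf{either}&\quad \bm{\sigma}^{-1}\in\ell_{q'}\ \text{ and the trace of $\Btau$ on $\Gamma$ exists,}\\
\textbf{or}&\quad \bm{\sigma}^{-1}\notin\ell_{q'}\ \text{ and $\DG$ is dense in $\Btau$.}
\end{align*}
Embeddings of the trace spaces are studied in \cite{CaH2}. For related results with classical smoothness, obtained by capacities and duality, we refer to \cite{HM,CHM}.

The proof in \cite{CaH1} is the only one known to us in this generality. For the first half it quotes Bricchi's trace theorem and embedding theorems. For the second half it builds special covers of neighbourhoods of $\Gamma$ with their partitions of unity, and modifies each piece inside a hole of $\Gamma$, as in \cite{TW}, so that its moments vanish. The sum of the pieces is then estimated by the atomic decomposition theorem of Farkas and Leopold \cite{FaLe}.

We prove both halves without these tools. Let $S_j$ be the usual smooth truncation to frequencies of size at most $2^j$, and let $\chi_j$ be a cut-off function for the $\delta2^{-j}$-neighbourhood of $\Gamma$. For small $\delta$, porosity makes the right-hand side of
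\[
g=\chi_j\,(f+S_jg)
\]
a contraction in the supremum norm. If $g$ is the solution, then $g-S_jg$ equals $f$ near $\Gamma$ and has no frequencies below $2^j$. Its quasi-norm can be read off from the definition, in the same way for all $p$ and $q$, and is at most a constant times $\sigma_j$. Averaging over $j$ gives the density.

Several of the ideas are borrowed. From \cite{CaH1}, which builds on \cite{Tr3}, we keep the plan of subtracting a small function that agrees with $f$ near $\Gamma$, and the averaging weights $\sigma_j^{-q'}$. The iteration of a restriction to a thin set and a frequency truncation is familiar from the uncertainty principle, see \cite{DS,HJ}. Our contribution is to use it in place of atoms and moment conditions. The trace estimate follows the standard argument for hyperplanes, as found in \cite{Jo}.

Section~\ref{prelim} contains the definitions and three elementary lemmas. In Section~\ref{main} we treat first the trace and then the density, and combine the two in Theorem~\ref{thm}.

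\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $\no=\nat\cup\{0\}$, $B(x,r)$ for closed balls, $|A|$ for Lebesgue measure, $\|\cdot\|_p$ for the quasi-norm of $L_p(\rn)$, and $\Delta$ for the Laplacian. We put $q'=q/(q-1)$ if $q>1$ and $q'=\infty$ if $q\le1$. The symbols $\lesssim$ and $\sim$ denote one-sided and two-sided estimates up to constants. These constants never depend on points, radii or the indices $i,j$.

For the kernels $\omega,\Phi,\Psi,\Theta$ below, a subscript means dilation, as in
\[
\omega(x)=(1+|x|)^{-n-1},\qquad \omega_j(x)=2^{jn}\omega(2^jx),\quad j\in\no .
\]
Thus $\|\omega_j\|_1=\|\omega\|_1<\infty$. If $0<r\le2^{1-j}$, then $\omega_j(x-y)\sim\omega_j(x-z)$ for $|y-z|\le r$. For such $r$ and any finite positive Borel measure $\nu$, Fubini's theorem therefore gives
\begin{equation}\label{fubini}
r^{-n}\int_{\rn}\omega_j(x-y)\,\nu(B(y,r))\dint y\ \sim\ (\omega_j*\nu)(x),
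\end{equation}
with constants depending only on $n$.

\subsection{$h$-sets and porosity}

\begin{definition}
Let $\Gamma\subset\rn$ be compact and non-empty.

(i) Let $h:(0,1]\to(0,\infty)$ be continuous and non-decreasing with $h(0+)=0$. We call $\Gamma$ an \emph{$h$-set} if it is the support of a finite Radon measure $\mu$ such that $\mu(B(\gamma,r))\sim h(r)$ for $\gamma\in\Gamma$ and $0<r\le1$.

(ii) We call $\Gamma$ \emph{porous} if, for some $\eta\in(0,1)$, every ball $B(\gamma,r)$ with $\gamma\in\Gamma$ and $0<r\le1$ contains a ball of radius $\eta r$ disjoint from $\Gamma$.
\end{definition}

We put $h_j=h(2^{-j})$, $L_p(\Gamma)=L_p(\Gamma,\mu)$, and
\[
\rho(x)=\dist(x,\Gamma),\qquad \Gamma_r=\{x\in\rn:\rho(x)<r\}.
\]
A ball of radius $2^{-j-1}$ that meets $\Gamma$ lies in a ball of radius $2^{-j}$ centred on $\Gamma$. Hence, for an $h$-set,
\begin{equation}\label{upper}
\mu(B(y,2^{-j-1}))\lesssim h_j,\qquad y\in\rn,\ j\in\no .
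\end{equation}
Since boundedly many balls of radius $2^{-j-2}$ cover $B(\gamma,2^{-j})$, it follows that $h_j\sim h_{j+1}$.

\begin{lemma}\label{potential}
Let $\Gamma$ be an $h$-set. Then, for $x\in\rn$ and $j\in\no$,
\[
2^{jn}h_j\,(1+2^j\rho(x))^{-n-1}\ \lesssim\ (\omega_j*\mu)(x)\ \lesssim\ 2^{jn}h_j .
\]
\end{lemma}

\begin{proof}
For the lower bound, integrate only over $B(\gamma,2^{-j})$, where $\gamma\in\Gamma$ is nearest to $x$. For the upper bound, insert \eqref{upper} in \eqref{fubini}.
\end{proof}

The next lemma is a form of the well-known fact that porous sets have thin neighbourhoods. We prove it by Widman's hole-filling device \cite{Wi}.

\begin{lemma}\label{thin}
Let $\Gamma$ be porous and $\varepsilon>0$. There is $\delta\in(0,1]$ such that
\[
\int_{\Gamma_{\delta2^{-j}}}\omega_j(x-y)\dint y\le\varepsilon,\qquad x\in\rn,\ j\in\no .
\]
\end{lemma}

\begin{proof}
Fix $x$ and $j$, and put $F(r)=\int_{\Gamma_r}\omega_j(x-y)\dint y$. Let $0<r\le2^{-j}$ and $A=\Gamma_r\setminus\Gamma_{\eta r/2}$. Given $y\in\Gamma_r$, choose $\gamma\in\Gamma$ with $|y-\gamma|<r$ and a ball $B(z,\eta r)\subset B(\gamma,r)\setminus\Gamma$. Then $B(z,\eta r/2)\subset A\cap B(y,2r)$, so that $r^n\lesssim|A\cap B(y,2r)|$. Now \eqref{fubini}, with radius $2r$ and with $\nu$ the Lebesgue measure on $A$, gives
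\[
F(r)\le C\int_A\omega_j(x-y)\dint y=C\bigl(F(r)-F(\eta r/2)\bigr),
\]
where $C>1$ depends only on $n$ and $\eta$. Thus $F(\eta r/2)\le(1-C^{-1})F(r)$. As $F\le\|\omega\|_1$, we may take $\delta=(\eta/2)^k$ with $(1-C^{-1})^k\|\omega\|_1\le\varepsilon$.
\end{proof}

\subsection{Besov spaces of generalised smoothness}

Fix a non-negative $\varphi\in\mathcal{D}(\rn)$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. With $\mathcal{F}$ the Fourier transform, put
\[
S_jf=\mathcal{F}^{-1}\bigl(\varphi(2^{-j}\cdot)\,\mathcal{F}f\bigr)=\Phi_j*f,\qquad j\in\no .
\]
Here $\Phi$ belongs to the Schwartz space $\SR$, and $\Phi(0)>0$. Let $P_0=S_0$ and $P_j=S_j-S_{j-1}$ for $j\in\nat$. The multiplier of $P_j$ is supported in $B(0,2^{j+1})$.

\begin{definition}
A positive sequence $\bm{\tau}=(\tau_j)_{j\in\no}$ is \emph{admissible} if $\tau_{j+1}\sim\tau_j$. For such $\bm{\tau}$ and $0<p,q<\infty$, the space $\Btau$ consists of the tempered distributions $f$ with
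\[
\|f\mid\Btau\|=\Bigl(\sum_{j=0}^\infty\tau_j^q\,\|P_jf\|_p^q\Bigr)^{1/q}<\infty .
\]
\end{definition}

We use only the most basic properties of this space: it does not depend on $\varphi$, up to equivalence of quasi-norms, and $\SR$ is continuously and densely embedded in it. See \cite{FaLe}, and \cite[Sect.~2.3]{Tr1} for classical smoothness.

The last lemma is a standard local form of Nikol'skij's inequality, cf.\ \cite[Sect.~1.3]{Tr1}. We include its proof.

\begin{lemma}\label{nikolskij}
Let $0<p<\infty$, $j\in\no$, and $g\in\SR$ with $\supp\mathcal{F}g\subset B(0,2^{j+1})$. Then $|g|^p\lesssim\omega_j*|g|^p$, with a constant independent of $g$.
\end{lemma}

\begin{proof}
Fix $x$ and put $G(y)=g(y)\Phi(2^j(x-y))$. Then $\supp\mathcal{F}G\subset B(0,2^{j+2})$, so $G=\Phi_{j+2}*G$. This implies
\begin{equation}\label{nik}
\|G\|_\infty^p\lesssim2^{jn}\|G\|_p^p ,
\end{equation}
by H\"older's inequality if $p\ge1$, and by
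$\|G\|_\infty\lesssim2^{jn}\|G\|_1\le2^{jn}\|G\|_\infty^{1-p}\|G\|_p^p$
if $p<1$. It remains to note that $G(x)=\Phi(0)g(x)$ and $|\Phi|^p\lesssim\omega$.
\end{proof}

\section{Traces on $\Gamma$ and density of $\DG$}\label{main}

Throughout this section $\Gamma$ is an $h$-set, $0<p,q<\infty$, $\bm{\sigma}$ is an admissible sequence, $\bm{\sigma}^{-1}=(\sigma_j^{-1})_j$, and $\tau_j=\sigma_j(2^{jn}h_j)^{1/p}$ as in \eqref{tau}. Since $h_j\sim h_{j+1}$, the sequence $\bm{\tau}$ is admissible. In \cite{CaH1} it is denoted by $\bm{\sigma}\bm{h}^{1/p}(n)^{1/p}$.

\subsection{Existence of the trace spaces $\Bsg$}

\begin{definition}
The \emph{trace of $\Btau$ on $\Gamma$ exists} if there is $c>0$ with
\[
\|f\mid L_p(\Gamma)\|\le c\,\|f\mid\Btau\|\qquad\text{for all }f\in\SR .
\]
Pointwise restriction then extends by continuity to a bounded operator $\tr:\Btau\to L_p(\Gamma)$. Its range, with the quotient quasi-norm, is the trace space $\Bsg$.
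\end{definition}

\begin{proposition}\label{trace}
Let $p\ge1$ or $q\le p<1$. If $\bm{\sigma}^{-1}\in\ell_{q'}$, then the trace of $\Btau$ on $\Gamma$ exists.
\end{proposition}

\begin{proof}
Let $f\in\SR$ and $b_j=\tau_j\|P_jf\|_p$. By Lemma~\ref{nikolskij}, Fubini's theorem and Lemma~\ref{potential},
\[
\int_\Gamma|P_jf|^p\dint\mu\lesssim\int_{\rn}|P_jf|^p\,(\omega_j*\mu)\dint x\lesssim2^{jn}h_j\|P_jf\|_p^p=(\sigma_j^{-1}b_j)^p .
\]
Since $f=\sum_jP_jf$ pointwise, we obtain, with $t=\min\{p,1\}$,
\[
\|f\mid L_p(\Gamma)\|\lesssim\|(\sigma_j^{-1}b_j)_j\mid\ell_t\|\le\|\bm{\sigma}^{-1}\mid\ell_{q'}\|\,\|(b_j)_j\mid\ell_q\| .
\]
The last step uses $\ell_q\hookrightarrow\ell_t$ if $q\le t$. Otherwise $t=1<q$, and it is H\"older's inequality.
\end{proof}

\subsection{A criterion for density}

The following lemma is the main step.

\begin{lemma}\label{gap}
Let $\Gamma$ be porous, $f\in\SR$ and $K\in\nat$. There are functions $u_j\in\SR$, $j\in\nat$, such that
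\begin{itemize}
\item[\upshape\bfseries(i)] $u_j=f$ on a neighbourhood of $\Gamma$,
\item[\upshape\bfseries(ii)] $P_iu_j=0$ for $i<j$,
\item[\upshape\bfseries(iii)] $\|P_iu_j\|_p\lesssim4^{-K(i-j)}(2^{jn}h_j)^{-1/p}$ for $i\ge j$.
\end{itemize}
The constant may depend on $f$ and $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Since $|\Phi|\lesssim\omega$, Lemma~\ref{thin} provides $\delta\in(0,1]$ such that the sets $E_j=\Gamma_{\delta2^{-j}}$ satisfy
\begin{equation}\label{half}
\int_{E_j}|\Phi_j(x-y)|\dint y\le\frac12,\qquad x\in\rn,\ j\in\nat .
\end{equation}
Mollify the indicator function of $\Gamma_{\delta2^{-j-1}}$ at radius $\delta2^{-j-2}$. This gives $\chi_j\in\mathcal{D}(E_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ near $\Gamma$, and $\|\Dd^\alpha\chi_j\|_\infty\lesssim2^{j|\alpha|}$ for each multi-index $\alpha$.

Consider the Banach space of continuous functions that vanish outside $E_j$, with the supremum norm. By \eqref{half}, the operator $g\mapsto\chi_jS_jg$ has norm at most $\frac12$ on it. So the space contains a function $g_j$ with
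\begin{equation}\label{fixed}
g_j=\chi_j\,(f+S_jg_j),\qquad\|g_j\|_\infty\le2\|f\|_\infty .
\end{equation}
The function $S_jg_j$ is smooth, and $\|\Dd^\alpha S_jg_j\|_\infty\le\|\Dd^\alpha\Phi_j\|_1\|g_j\|_\infty\lesssim2^{j|\alpha|}$. Hence \eqref{fixed} and the Leibniz rule give
\begin{equation}\label{deriv}
g_j\in\mathcal{D}(E_j),\qquad\|\Delta^Kg_j\|_\infty\lesssim4^{jK}.
\end{equation}
Put
\[
u_j=g_j-S_jg_j\in\SR .
\]
By \eqref{fixed}, $u_j=f$ wherever $\chi_j=1$, which proves (i). Moreover, $\mathcal{F}u_j=(1-\varphi(2^{-j}\cdot))\mathcal{F}g_j$ vanishes on $B(0,2^j)$, which proves (ii).

\emph{Step 2: proof of} (iii). Let $a=(n+1)/p$ and $W(x)=(1+2^j\rho(x))^{-a}$. Integrating the lower bound of Lemma~\ref{potential} over $\rn$, and using $\|\omega_j*\mu\|_1=\|\omega\|_1\,\mu(\Gamma)$, we get
\begin{equation}\label{W-norm}
\|W\|_p\lesssim(2^{jn}h_j)^{-1/p}.
\end{equation}
As $\rho$ is $1$-Lipschitz, $W(x-y)\le(1+2^j|y|)^aW(x)$. Therefore, for any fixed $\Theta\in\SR$ and all $i\ge j$,
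\begin{equation}\label{W-conv}
|\Theta_i|*W\le W\int_{\rn}|\Theta(y)|\,(1+|y|)^a\dint y\lesssim W .
\end{equation}
Since $W\ge2^{-a}$ on $E_j$, \eqref{deriv} gives $|\Delta^Kg_j|\lesssim4^{jK}W$. By \eqref{W-conv}, the same bound holds for $\Delta^Ku_j=\Delta^Kg_j-\Phi_j*\Delta^Kg_j$.

The function $\varphi(\xi)-\varphi(2\xi)$ vanishes near the origin, so its quotient by $(-|\xi|^2)^K$ is a test function. Hence there is $\Psi\in\SR$ such that $P_iv=4^{-iK}\Psi_i*\Delta^Kv$ for all $i\ge1$ and $v\in\SR$. Using \eqref{W-conv} again, we find
\[
|P_iu_j|\lesssim4^{-K(i-j)}\,|\Psi_i|*W\lesssim4^{-K(i-j)}W,\qquad i\ge j,
\]
and (iii) follows from \eqref{W-norm}.
\end{proof}

\begin{proposition}\label{dense}
Let $\Gamma$ be porous. If $\bm{\sigma}^{-1}\notin\ell_{q'}$, then $\DG$ is dense in $\Btau$.
\end{proposition}

\begin{proof}
It suffices to approximate a given $f\in\SR$. Choose $K$ with $\tau_{i+1}\le\frac12\,4^K\tau_i$ for all $i$, and take $u_j$ from Lemma~\ref{gap}. Then
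\begin{equation}\label{decay}
\tau_i\|P_iu_j\|_p\lesssim2^{-|i-j|}\sigma_j,\qquad i\in\no,\ j\in\nat .
\end{equation}
Let $u=\sum_j\lambda_ju_j$ be a finite convex combination. The Schwartz function $f-u$ vanishes near $\Gamma$. It is thus the limit in $\SR$, and hence in $\Btau$, of the functions $\varphi(2^{-k}\cdot)(f-u)\in\DG$ as $k\to\infty$. So we only have to make $u$ small.

With $t=\min\{1,p,q\}$, \eqref{decay} gives
\[
(\tau_i\|P_iu\|_p)^t\lesssim\sum_j2^{-|i-j|t}(\lambda_j\sigma_j)^t .
\]
Convolution with a summable sequence is bounded on $\ell_{q/t}$, and so
\begin{equation}\label{average}
\|u\mid\Btau\|\lesssim\Bigl(\sum_j(\lambda_j\sigma_j)^q\Bigr)^{1/q},
\end{equation}
with a constant independent of the $\lambda_j$. If $q\le1$, the hypothesis says that $\inf_{j\ge1}\sigma_j=0$, and we take $u=u_j$ with $\sigma_j$ small. If $q>1$, it says that $\Lambda_N=\sum_{j=1}^N\sigma_j^{-q'}\to\infty$, and we take $\lambda_j=\sigma_j^{-q'}/\Lambda_N$ for $1\le j\le N$. The right-hand side of \eqref{average} then equals $\Lambda_N^{-1/q'}$, which tends to $0$.
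\end{proof}

\subsection{The dichotomy}

\begin{theorem}[Caetano and Haroske]\label{thm}
Let $\Gamma$ be a porous $h$-set, let $\bm{\sigma}$ be admissible, and let $1\le p<\infty$, $0<q<\infty$, or $0<q\le p<1$. Define $\bm{\tau}$ by \eqref{tau}. Then exactly one of the following holds:
\begin{itemize}
\item[\upshape\bfseries(i)] the trace space $\Bsg=\tr\Btau$ exists;
\item[\upshape\bfseries(ii)] $\DG$ is dense in $\Btau$.
\end{itemize}
The first case occurs if, and only if, $\bm{\sigma}^{-1}\in\ell_{q'}$.
\end{theorem}

\begin{proof}
If $\bm{\sigma}^{-1}\in\ell_{q'}$, Proposition~\ref{trace} gives (i). Otherwise Proposition~\ref{dense} gives (ii). If both held, the bounded operator $\tr$ would vanish on a dense set and hence everywhere. But a test function equal to $1$ on $\Gamma$ has non-zero trace.
\end{proof}

\begin{remark}
Every admissible $\bm{\tau}$ has the form \eqref{tau} with $\bm{\sigma}$ admissible. So the theorem covers the whole scale for the stated $p$ and $q$, and includes its reformulations in \cite[Sect.~3.3]{CaH1}. The remaining range $p<\min\{1,q\}$ is the subject of a conjecture in \cite{CaH1}, which we do not address.
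\end{remark}

\begin{remark}
It is observed in \cite[Rem.~3.19]{CaH1} that porosity may be dropped when atoms need no moment conditions, that is, when
\[
\liminf_{j\to\infty}\log_2\frac{\tau_{j+1}}{\tau_j}>s_p:=n\max\Bigl\{\frac1p-1,0\Bigr\}.
\]
Our argument gives this as well. Take $\delta=1$ and $u_j=\chi_jf$, so that (i) and (iii) of Lemma~\ref{gap} hold as before. For $i<j$ we have
\[
\|P_iu_j\|_p=\|P_iS_ju_j\|_p\lesssim2^{(j-i)s_p}\|S_ju_j\|_p\lesssim2^{(j-i)s_p}\|W\|_p .
\]
The last estimate follows from \eqref{W-conv}. The one before it is Young's inequality if $p\ge1$. If $p<1$, let $k$ be the kernel of $P_i$ and $G(y)=k(x-y)S_ju_j(y)$. Then \eqref{nik} applies to $G$ and yields $\|G\|_1^p\lesssim2^{jps_p}\|G\|_p^p$; integrate this in $x$ and use $\|k\|_p\sim2^{-is_p}$. Consequently \eqref{decay} holds with $2^{-\varepsilon|i-j|}$ in place of $2^{-|i-j|}$ for some $\varepsilon>0$, and the proof of Proposition~\ref{dense} goes through unchanged.
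\end{remark}

\end{document}
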